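\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Cr}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{An exact synchronization criterion for chaotic maps with randomly time-varying couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complete synchronization of identical chaotic interval maps coupled through a randomly time-varying directed network. Let $W$ be the typical Lyapunov exponent of the map plus the almost sure exponential growth rate of the Hajnal diameter of the coupling products. We prove that the sign of $W$ decides synchronization of the nonlinear system, provided that the consensus value of the linear network is sufficiently spread out. If $W<0$, the probability of exponential synchronization tends to one uniformly as the initial state approaches the diagonal. If $W>0$, then from every initial state the probability of converging to the diagonal without landing on it is zero. The maps may have critical points, and they include the logistic map for almost every non-hyperbolic parameter. The condition on the network holds for every jointly strongly connected finite-state Markov graph process with arbitrarily small absolutely continuous fluctuations of the weights. It also holds for a class of finite matrix sets without fluctuations. For blinking networks of mixing maps with fluctuating weights the criterion is global: $W<0$ gives almost sure synchronization from every initial state, and $W>0$ gives intermittency from almost every one.
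\end{abstract}

\section{Introduction}

Whether a network of identical chaotic units synchronizes is usually decided by computing one number, the largest Lyapunov exponent transverse to the synchronized states \cite{PC,JJ}. This paper asks when that number gives the right answer for the nonlinear system. We consider the coupled map lattice
\begin{equation}\label{cml}
x(t+1)=G(t)F(x(t)),\qquad F(x)=[f(x^1),\dots,f(x^m)]^\top ,
\end{equation}
where $m\ge2$, $f$ maps $I=[0,1]$ into itself, and the $G(t)$ are random stochastic matrices. For $u\in\mathbb R^m$ let
$$J(u)=[\min_i u^i,\max_i u^i],\qquad \delta(u)=\max_iu^i-\min_iu^i,$$
and write $J_t=J(x(t))$, $\delta_t=\delta(x(t))$. A trajectory \emph{synchronizes} if $\delta_t\to0$, that is, if it approaches the invariant diagonal $\mathcal S=\{\delta=0\}$.

Our hypothesis on the reaction dynamics is the following.

\medskip
{\em $\bf H_1$. The map $f$ is Lipschitz with constant $L\ge2$. Outside a finite nonempty set $\Cr$ it is $C^2$ with $f'\ne0$, and:

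(i) $|f''(s)|\le C|f'(s)|/\dist(s,\Cr)$, and near each $c\in\Cr$ the function $|f'(s)|$ is comparable to $|s-c|^{\alpha_c}$ for some $\alpha_c\ge0$;

(ii) there is $B>0$ with $\dist(f^j(c),\Cr)\ge e^{-Bj}$ for all $c\in\Cr$ and $j\ge1$;

(iii) there is $\mu>0$ such that, for each $\gamma>0$, the Lebesgue measure of $\{s:\,|\log|(f^n)'(s)|-\mu n|>\gamma n\}$ decays exponentially in $n$.}

\medskip
Thus $\mu$ is the Lyapunov exponent of a typical orbit. Expanding tent maps with a non-recurrent turning point satisfy $\bf H_1$. So does the logistic map for almost every non-hyperbolic parameter (Proposition~\ref{logistic}). The coupling is driven as follows.

\medskip
{\em $\bf H_2$. There is an irreducible Markov chain $\xi=(\xi_t)$ with finitely many states such that, given $\xi$, the matrices $G(t)$ are independent and the law of $G(t)$ depends only on $\xi_t$.}

\medskip
Let $P_t=G(t-1)\cdots G(0)$. The Hajnal diameter $\diam(P)$ is the largest $\ell^1$ distance between two rows of $P$. Since $\frac12\diam$ is submultiplicative on stochastic matrices, Kingman's theorem gives a constant
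$$\sigma=\lim_{t\to\infty}\frac1t\log\diam(P_t)\le0 .$$
The limit holds almost surely and in expectation, for every $\xi_0$. The transverse Lyapunov exponent of (\ref{cml}) is
$$W=\sigma+\mu .$$

Lu, Atay and Jost \cite{LAJ} introduced the Hajnal diameter into this problem. They showed that a full neighbourhood of the synchronized attractor is attracted under a worst-case version of $W<0$. In that version the exponent of $f$ is maximized over all orbits of the attractor. The rate of the coupling is maximized over all starting times, or over all ergodic measures of the driving system. Their simulations in \cite{LAJ,LAJ2} show something stronger: networks of logistic maps were seen to synchronize exactly where the \emph{typical} exponent $W$ is negative. The two conditions are far apart. In a blinking network \cite{BBH} whose links can all stay off for arbitrarily long, the worst-case condition never holds for a chaotic map.

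Less is known rigorously about the typical exponent. When it is negative, stable manifold theory gives a basin of positive measure. This basin can be riddled, so that some states arbitrarily near the diagonal escape \cite{AYYK,ABS}. When it is positive, linearization shows that typical synchronized orbits repel. This does not exclude convergence along atypical orbits, or by repeated passages near a critical point, where $f$ squares the distance to the diagonal. For static lattices of piecewise expanding maps, intermittency at weak coupling was proved in \cite{LLWY}, and \cite{ZW} locates the transition in certain piecewise linear cases. For Markov processes there are criteria in terms of the transverse exponents of all ergodic measures on an invariant set \cite{Ben}. They are sharp when the noise selects a single such measure, as for the two-point motions in \cite{GHL}. In (\ref{cml}), however, the noise vanishes on the diagonal, which carries every invariant measure of $f$.

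We prove that the sign of $W$ is nevertheless an exact criterion (Theorem~\ref{main}). If $W<0$, then \emph{every} state at distance $\delta_0$ from the diagonal synchronizes with probability at least $1-C\delta_0^a$, for some $a>0$. This is a full-neighbourhood statement at the typical threshold. If $W>0$, then almost surely a trajectory does not synchronize, unless it lands exactly on the diagonal. We know of no earlier result of either kind for time-varying networks of maps with critical points.

The theorem needs a third hypothesis $\bf H_3$, stated in Section~2.2, which concerns only the linear system $u(t+1)=G(t)u(t)$. It says that the consensus value of this system has dimension one in a quantitative sense. We verify it for every Markov graph process with strongly connected union, once the weights fluctuate with a bounded density, however slightly (Theorem~\ref{weights}). Using a theorem of Rapaport \cite{Rap}, we also verify it for a class of finite matrix sets (Theorem~\ref{finite}). For blinking networks with fluctuating weights we obtain the global dichotomy that the simulations suggest (Theorem~\ref{global}).

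The proof starts from the inclusion
\begin{equation}\label{hull}
J_{t+1}\subset f(J_t),
\end{equation}
which holds because the coupling forms convex combinations. By (\ref{hull}), the cluster $J_t$ always follows a true orbit of $f$. Although the noise in (\ref{cml}) is only as large as the cluster, it decides which orbit this is. We show that, up to subexponential factors, it selects the orbit as Lebesgue measure on $J_0$ would. The idea that small noise selects the physical measure comes from the theory of stochastic stability \cite{BY}. Our spacing of critical passages is a crude form of the binding argument of \cite{BC}.

Section~2 collects definitions and lemmas. Section~3 proves the criterion. Section~4 applies it to three classes of time-varying topologies, Section~5 gives explicit examples, and Section~6 concludes. The one-dimensional estimates are proved in the Appendix.

\section{Preliminaries}

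Throughout, $C$ and $\kappa$ are positive constants that may change from line to line. They never depend on the initial state $(x(0),\xi_0)$. We write $|H|$ for Lebesgue measure and $\alpha=\max_c\alpha_c$. The distortion of a map $g$ on an interval is $\sup|g'|/\inf|g'|$.

\subsection{Interval maps}

\begin{lemma}\label{dist}
Let $H\subset I$ be a nondegenerate interval.

(a) If $|H|\le r\dist(H,\Cr)$, then $f$ is a diffeomorphism on $H$ with distortion at most $e^{Cr}$.

(b) $\sup_H|f'|\le C|f(H)|/|H|$ and $|H|^{1+\alpha}\le C|f(H)|$.

(c) $|H\cap f^{-1}A|/|H|\le C(|A|/|f(H)|)^{1/(1+\alpha)}$ for Borel sets $A\subset f(H)$.
\end{lemma}
The proof is in the Appendix.

Close passages near $\Cr$ are well separated. Put $B'=B+\log L$. If $j<j'$ and both $f^j(s)$ and $f^{j'}(s)$ lie within $\eta$ of $\Cr$, then $\dist(f^{j'-j}(c),\Cr)\le2L^{j'-j}\eta$ for some $c\in\Cr$. So $\bf H_1$(ii) gives
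\begin{equation}\label{sep}
e^{-B'(j'-j)}\le2\eta .
\end{equation}

The next lemma localizes the upper half of $\bf H_1$(iii) to arbitrarily short intervals.

\begin{lemma}\label{local}
For each $\gamma>0$ there are $C,\kappa>0$ such that, for all intervals $H\subset I$ and all $n\ge1$,
$$\big|\{s\in H:\ |H|\,|(f^n)'(s)|>e^{(\mu+\gamma)n}\}\big|\le Ce^{-\kappa n}|H| .$$
\end{lemma}

\begin{proposition}\label{logistic}
Let $f(s)=\lambda s(1-s)$, $\lambda\le4$, satisfy the Collet--Eckmann condition, that is, let $|(f^n)'(f(\frac12))|$ grow exponentially. Then $\bf H_1$ holds, and $\mu$ is the Lyapunov exponent of the absolutely continuous invariant measure.
\end{proposition}
Both statements are proved in the Appendix. By Avila and Moreira \cite{AM}, almost every non-hyperbolic parameter is Collet--Eckmann.

\subsection{Stochastic matrix sequences}

Let $\mathcal F_t$ be generated by $\xi_0,\dots,\xi_t$ and $G(0),\dots,G(t-1)$. The pair $(x(t),\xi_t)$ is a Markov chain for this filtration. For the linear system the intervals $J(P_tu)$ are nested, and $\delta(P_tu)\le\frac12\diam(P_t)\delta(u)$.

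\medskip
{\em $\bf H_3$. We have $-\infty<\sigma<0$. Uniformly in $\xi_0$ and in $u$ with $\delta(u)=1$:

(i) $\Ex[\delta(G(0)u)^{-1/2}]\le C$;

(ii) for each $\epsilon>0$ there is $\kappa>0$ such that, for all large $k$, there is an event $E\in\mathcal F_k$, depending measurably on $u$, with $\Prob(E^c)\le e^{-\kappa k}$ and
\begin{align}
|\log\delta(P_ku)-\sigma k|&\le\epsilon k&&\text{on }E,\label{size}\\
\Prob\big(E\cap\{z\in J(P_ku)\}\big)&\le e^{(\sigma+\epsilon)k}&&\text{for all }z\in\mathbb R.\label{cover}
\end{align}}

In words, $J(P_ku)$ has its expected length, and the probability that it covers a given point is not much larger than this length.

We shall use the following form of Chernoff's bound. Let $(X_j)$ be adapted, with conditional means at most $a$ and with conditional expectations of $e^{\beta|X_j|}$ bounded by a constant, for some $\beta>0$. Then for each $\epsilon>0$,
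\begin{equation}\label{chernoff}
\Prob\big(X_1+\dots+X_n\ge(a+\epsilon)n\big)\le e^{-\kappa n}.
\end{equation}
Indeed, the conditional expectation of $e^{\theta X_j}$ is at most $1+\theta a+C\theta^2$ for small $\theta>0$.

\begin{lemma}\label{ld}
Suppose that $\bf H_3$(i) holds and that $q^{-1}\Ex\log\delta(P_qu)\to\sigma$ uniformly in $\xi_0$ and in $u$ with $\delta(u)=1$. Then (\ref{size}) fails with a probability that is exponentially small in $k$, uniformly in $\xi_0$ and $u$.
\end{lemma}
{\em Proof.} Fix a large $q$ and put $X_j=\log(\delta(P_{jq}u)/\delta(P_{(j-1)q}u))\le0$. The conditional mean of $X_j$ is within $\epsilon q/4$ of $\sigma q$. Iterating $\bf H_3$(i) bounds the conditional expectation of $e^{|X_j|/2}$ by $C^q$. Apply (\ref{chernoff}) to $X_j$ and $-X_j$. Values of $k$ between multiples of $q$ are covered because $\delta(P_ku)$ is nonincreasing. \qed

\subsection{Regular intervals}

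Assume $\bf H_1$--$\bf H_3$, and fix
$$\Lambda=2|\sigma|+3,\qquad M=\Lambda+3\log L+3B'+2 .$$

\begin{definition}
An index $j\ge0$ is \emph{$k$-critical} for an interval $H$ if $|f^jH|>e^{-\Lambda k}\dist(f^jH,\Cr)$. The interval $H$ is \emph{$k$-regular} if no index $j<k$ is $k$-critical.
\end{definition}

Passing to a subinterval, or decreasing $k$, creates no new critical indices.

\begin{lemma}\label{sparse}
If $|H|\le e^{-Mk}$, then at most one index in $[0,3k]$ is $k$-critical for $H$.
\end{lemma}
{\em Proof.} If $j\le3k$ is $k$-critical, then all of $f^jH$ lies within $\eta=2e^{\Lambda k}L^{3k}e^{-Mk}$ of $\Cr$. Since $2\eta<e^{-3B'k}$, two such indices would contradict (\ref{sep}). \qed

\section{Synchronization analysis}

\begin{theorem}\label{main}
Assume $\bf H_1$--$\bf H_3$.

(i) If $W<0$, there are $a,C>0$ such that, for every initial state,
\begin{equation}\label{stable}
\Prob\big(\delta_t\le C\delta_0^{\,a}e^{-at}\text{ for all }t\ge0\big)\ge1-C\delta_0^{\,a}.
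\end{equation}
Moreover, almost surely either $\inf_t\delta_t>0$ or $\limsup_t t^{-1}\log\delta_t\le W$.

(ii) If $W>0$, there is $\delta_*>0$ such that, for every initial state, almost surely either $\delta_t=0$ for some $t$ or $\limsup_t\delta_t\ge\delta_*$. If the $G(t)$ are almost surely invertible, the first alternative has probability zero for Lebesgue almost every $x(0)$.
\end{theorem}

\subsection{The orbit followed by the cluster}

We first treat a block of $b$ almost linear steps, followed by one step that may come arbitrarily close to $\Cr$.

\begin{lemma}\label{block}
For each $\epsilon>0$ there are $\kappa>0$ and $b_0$ with the following property. Let $b_0\le b\le2k$ and $\delta_0>0$, and suppose that no index $j<b$ is $k$-critical for $J_0$. Then there is an event $E\in\mathcal F_{b+1}$ with $\Prob(E^c)\le e^{-\kappa b}$, and on $E$ there is a random interval $K\subset J_0$, such that:

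(a) $f^{b+1}$ maps $K$ diffeomorphically onto $J_{b+1}$ with distortion at most $C$, and $|\log(|K|/\delta_0)-\sigma b|\le\epsilon b$;

(b) $\Prob(E\cap\{s\in K\})\le e^{(\sigma+\epsilon)b}$ for every $s\in J_0$;

(c) $\delta_{b+1}\ge\big(e^{(\sigma-1)b}|f^bJ_0|\big)^{1+\alpha}$ on $E$.
\end{lemma}
{\em Proof.} Put $\epsilon'=\min\{\epsilon,|\sigma|,1\}/10$ and $r=e^{-\Lambda k}\le e^{-(|\sigma|+3/2)b}$. By Lemma~\ref{dist}(a), for $j\le b$ the map $f^j$ is a diffeomorphism on $J_0$ with distortion at most $e^{Cbr}\le2$. By (\ref{hull}) there is a unique $y(j)\in J_0^m$ with $x^i(j)=f^j(y^i(j))$ for all $i$.

For $j<b$, write $f^{j+1}|_{J_0}$ as an increasing homeomorphism $h$ of $J_0$ followed by an affine map. The distortion bound gives $|h(s)-s|\le Cbr\delta_0$. Stochastic matrices commute with affine changes of variable, so (\ref{cml}) reads
$$h(y^i(j+1))=\sum_lG_{il}(j)\,h(y^l(j)).$$
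Hence $\|y(j+1)-G(j)y(j)\|_\infty\le Cbr\delta_0$. Summing over $j$, we get for large $b$
\begin{equation}\label{lin}
\|y(b)-P_bx(0)\|_\infty\le Cb^2r\delta_0\le e^{(\sigma-1)b}\delta_0 .
\end{equation}

Let $K'=J(y(b))$ and $J'=J(P_bx(0))$, so that $J_b=f^b(K')$. Let $E_1$ be the event of $\bf H_3$(ii) for $\epsilon'$, time $b$ and $u=x(0)/\delta_0$. On $E_1$, (\ref{size}) and (\ref{lin}) give $\frac12|J'|\le|K'|\le2|J'|$.

Fix a point $s$. If $E_1$ holds and $\dist(s,K')\le2|K'|$, then $J'$ lies within $6e^{(\sigma+\epsilon')b}\delta_0$ of $s$. As $|J'|\ge e^{(\sigma-\epsilon')b}\delta_0$, it contains a point of the grid $s+e^{(\sigma-\epsilon')b}\delta_0\mathbb Z$. At most $13e^{2\epsilon'b}$ grid points are possible. By (\ref{cover}),
\begin{equation}\label{near}
\Prob\big(E_1\cap\{\dist(s,K')\le2|K'|\}\big)\le13e^{(\sigma+3\epsilon')b}.
\end{equation}

For $c\in\Cr$, let $z_c\in J_0$ be the preimage under $f^b$ of the point of $f^bJ_0$ nearest to $c$. The points $z_c$ are not random. Let $E_2$ be the event that $\dist(z_c,K')>2|K'|$ for all $c$. By (\ref{near}), $\Prob(E_1\setminus E_2)$ is exponentially small. On $E_1\cap E_2$ the distortion bound gives $\dist(J_b,\Cr)\ge\delta_b$. Therefore $f$ is a diffeomorphism of bounded distortion on $J_b$, and $\delta(F(x(b)))=|f(J_b)|$.

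Let $E_3$ be the event $\delta_{b+1}\ge e^{-\epsilon'b}\delta(F(x(b)))$. By $\bf H_3$(i), $\Prob(E_3^c)\le Ce^{-\epsilon'b/2}$. Put $E=E_1\cap E_2\cap E_3$, and let $K\subset K'$ be the preimage of $J_{b+1}$ under $f^{b+1}|_{K'}$. Then $C^{-1}e^{-\epsilon'b}|K'|\le|K|\le|K'|$, which gives (a). Statement (b) follows from (\ref{near}). Finally, $\delta_b\ge\frac14e^{(\sigma-\epsilon')b}|f^bJ_0|$, and Lemma~\ref{dist}(b) gives $\delta_{b+1}\ge C^{-1}e^{-\epsilon'b}\delta_b^{1+\alpha}$. This proves (c). \qed

We now concatenate blocks. Fix integers $N$ and $k$, and suppose that $J_0$ is $k$-regular with $\delta_0>0$. Define stopping times, starting from $t_0=0$, as follows. If $i<N$ and $0<\delta_{t_i}\le e^{-Mk}$, let $b_i$ be the $k$-critical index of $J_{t_i}$ in $[k,2k]$ if there is one, and $b_i=k$ otherwise. Put
$$t_{i+1}=t_i+b_i+1 .$$
In all other cases stop, and put $\iota=i$.

By Lemma~\ref{sparse}, none of the indices $b_i+1,\dots,b_i+k$ is $k$-critical for $J_{t_i}$. By (\ref{hull}) and induction, \emph{$J_{t_i}$ is $k$-regular for every $i\le\iota$}. In particular, for $i<\iota$ no index below $b_i$ is $k$-critical for $J_{t_i}$, so Lemma~\ref{block} applies to each block.

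\begin{proposition}\label{stage}
Given $N$ and $\epsilon>0$, there is $\kappa>0$ such that the following holds for all large $k$. There is an event $E$ with $\Prob(E^c)\le e^{-\kappa k}$ on which, for each $i\le\iota$, a nondegenerate interval $K_i\subset J_0$ is mapped diffeomorphically onto $J_{t_i}$ by $f^{t_i}$, and
\begin{equation}\label{growth}
\Big|\log\delta_{t_i}-\log\big(\delta_0|(f^{t_i})'(s)|\big)-\sigma t_i\Big|\le\epsilon k\qquad(s\in K_i).
\end{equation}
Furthermore, for each $i\le N$ and each nonrandom Borel set $A\subset J_0$,
\begin{equation}\label{leb}
\Prob\big(E\cap\{i\le\iota,\ K_i\subset A\}\big)\le e^{\epsilon k}|A|/\delta_0 .
\end{equation}
\end{proposition}
{\em Proof.} Apply Lemma~\ref{block} with $\epsilon'=\epsilon/(8N)$ at each time $t_i$, $i<\iota$, conditionally on $\mathcal F_{t_i}$. This gives events $E_i$ and intervals $K^{(i)}\subset J_{t_i}$. Put $E=\bigcap_{i<\iota}E_i$ and $K_0=J_0$. As long as $E_0,\dots,E_i$ hold, let $K_{i+1}$ be the preimage of $K^{(i)}$ under $f^{t_i}|_{K_i}$. The distortion of $f^{t_i}$ on $K_i$ is at most $C^N$. Multiplying the estimates in Lemma~\ref{block}(a), we obtain for large $k$
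\begin{equation}\label{Ksize}
|\log(|K_i|/\delta_0)-\sigma t_i|\le\epsilon k/2 ,
\end{equation}
and (\ref{growth}) follows.

For $s\in J_0$ put $Z_i(s)=e^{-(\sigma+\epsilon')(b_0+\dots+b_{i-1})}$ if $i\le\iota$, the events $E_0,\dots,E_{i-1}$ hold, and $s\in K_i$. Put $Z_i(s)=0$ otherwise. (Here $b_0$ is the length of the first block.) We have $s\in K_{i+1}$ exactly when $s\in K_i$ and $f^{t_i}(s)\in K^{(i)}$. Both $f^{t_i}(s)$ and $b_i$ are known at time $t_i$. So Lemma~\ref{block}(b) gives $\Ex Z_{i+1}(s)\le\Ex Z_i(s)\le1$. On the event in (\ref{leb}), by (\ref{Ksize}),
$$1=\frac{|K_i\cap A|}{|K_i|}\le\frac{e^{\epsilon k}}{\delta_0}\int_AZ_i(s)\,ds .$$
Taking expectations proves (\ref{leb}). \qed

\subsection{Negative transverse exponent}

\begin{lemma}\label{contract}
Let $W<0$, $0<\gamma<|W|$ and $T\ge1$. There is $\kappa>0$ such that, if $\ell$ is large and $\delta_0\le e^{-\ell}$, then
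$$\Prob\big(\delta_t\le e^{(W+\gamma)t}\text{ for all }t\le T\ell\big)\ge1-e^{-\kappa\ell}.$$
\end{lemma}
{\em Proof.} Let $c_0=1/(2\log L+2|W|)$. By (\ref{hull}),
\begin{equation}\label{early}
\delta_t\le L^te^{-\ell}\le e^{Wt-\ell/2}\qquad(t\le c_0\ell).
\end{equation}
Put $C_1=2\log L+1+3|W|$. Choose $\theta\in(0,c_0]$ with
$$C_1\theta\le\gamma c_0/2,\qquad M\theta\le\min\{1/2,\ (|W|-\gamma)c_0\},$$
and let $k=\lfloor\theta\ell\rfloor$ and $N=\lceil2T/\theta\rceil$.

If $J_0$ has a $k$-critical index $j<k$, put $w=j+1$. Otherwise put $w=0$. By Lemma~\ref{sparse}, $J_w$ is $k$-regular. If $\delta_w=0$, then (\ref{early}) finishes the proof. Otherwise we start the blocks at time $w$, conditionally on $\mathcal F_w$. By Lemma~\ref{local}, the set
$$A=\bigcup_{n\ge k}\{s\in J_w:\ \delta_w|(f^n)'(s)|>e^{(\mu+\gamma/2)n}\}$$
satisfies $|A|\le Ce^{-\kappa_1k}\delta_w$ for some $\kappa_1>0$. Apply Proposition~\ref{stage} with $\epsilon=\min\{1,\kappa_1/2\}$. Outside an event of exponentially small probability, $E$ holds and $K_i\not\subset A$ for $1\le i\le\iota$. Then (\ref{growth}) gives
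$$\delta_{w+t_i}\le e^{k+(W+\gamma/2)t_i}\qquad(0\le i\le\iota).$$

For $c_0\ell\le t\le w+t_\iota$, take the last $i$ with $w+t_i\le t$. Then $t-w-t_i\le2k$ and $t_i\ge t-3k$. Hence
$$\delta_t\le e^{C_1k+(W+\gamma/2)t}\le e^{(W+\gamma)t}\le e^{-Mk}.$$
By (\ref{early}), $\delta_t\le e^{-Mk}$ also for $t\le c_0\ell$. Since $\delta_{w+t_\iota}>0$ on $E$, the blocks cannot have stopped early. So $\iota=N$ and $w+t_\iota\ge Nk\ge T\ell$. \qed

{\em Proof of Theorem~\ref{main}(i).} By enlarging $C$ we may assume that $\ell=\log(1/\delta_0)$ is finite and large. Take $\gamma=|W|/2$ and $T=1+4/|W|$ in Lemma~\ref{contract}. With probability at least $1-e^{-\kappa\ell}$ we have $\delta_t\le e^{-2\ell}$ at $t=\lceil4\ell/|W|\rceil$. On the same event, by (\ref{early}), $\delta_t\le e^{-c_1\ell}$ at all earlier times, where $c_1=\min\{1/2,c_0|W|/2\}$.

Repeat the argument with $2\ell,4\ell,\dots$ in place of $\ell$. All rounds succeed with probability at least $1-2e^{-\kappa\ell}$. During round $j\ge0$ we have $t\le2^{j+1}T\ell$ and $\delta_t\le e^{-c_12^j\ell}$. This proves (\ref{stable}) with $a=\min\{\kappa,c_1/(1+2T)\}$.

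Apply (\ref{stable}) at the first time that $\delta_t\le\eta$, and let $\eta\to0$. It follows that almost surely on $\{\inf_t\delta_t=0\}$ we have $\delta_t\le e^{-at/2}$ for all large $t$. Now fix $\theta\in(0,1)$ and $\gamma\in(0,|W|)$. On the event $\delta_{\lfloor\theta n\rfloor}\le e^{-a\theta n/4}$, apply Lemma~\ref{contract} at time $\lfloor\theta n\rfloor$ with $\ell=a\theta n/4$ and $T=4/(a\theta)$. By the Borel--Cantelli lemma, almost surely on $\{\inf_t\delta_t=0\}$,
$$\delta_n\le e^{(W+\gamma)(1-\theta)n}\quad\text{for all large }n.$$
Let $\theta$ and $\gamma$ tend to zero. \qed

\subsection{Positive transverse exponent}

{\em Proof of Theorem~\ref{main}(ii).} Put $M'=\max\{3M,(1+\alpha)(|\sigma|+1+2M)\}$. Call a state \emph{$k$-good} if its interval is $k$-regular and has length at least $e^{-M'k}$.

{\em Step 1: growth from a good state.} Let the initial state be $k$-good. By $\bf H_1$(iii), the set
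$$A=\bigcup_{n\ge Nk}\{s\in J_0:\ |(f^n)'(s)|<e^{(\mu-W/2)n}\}$$
has measure at most $Ce^{-\kappa_1Nk}$, where $C$ and $\kappa_1$ do not depend on $N$ or $k$. Fix $N$ with $N\min\{\kappa_1,W/2\}\ge M'+2$, and apply Proposition~\ref{stage} with $\epsilon=1$.

If $E$ holds, $\iota=N$ and $K_N\not\subset A$, then (\ref{growth}) gives $\delta_{t_N}\ge e^{-M'k+WNk/2-k}>1$. This is impossible. So by (\ref{leb}),
$$\Prob(E\cap\{\iota=N\})\le Ce^{k+M'k-\kappa_1Nk}\le Ce^{-k}.$$
On $E\cap\{\iota<N\}$ the interval $J_{t_\iota}$ is $k$-regular and longer than $e^{-Mk}$. In particular the state at time $t_\iota$ is $\lceil k/2\rceil$-good. For large $k$ this happens with probability at least $1-e^{-\kappa k}$.

Choose $k_*\ge2$ so that the last statement holds for all $k\ge k_*$ and $\sum_{k\ge k_*}e^{-\kappa k}\le\frac12$. Iterate, halving $k$ for as long as $k\ge k_*$. We conclude that from any $k$-good state with $k\ge k_*$, the trajectory reaches $\{\delta>e^{-2Mk_*}\}$ with probability at least $\frac12$.

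{\em Step 2: reaching a good state.} We claim that there is $\eta>0$ such that, if $0<\delta_0\le\eta$, then with probability at least $\frac12$ the trajectory reaches the diagonal or a $k$-good state with $k\ge k_*$.

Take $\epsilon=1$ in Lemma~\ref{block}, and enlarge its threshold $b_0$ so that $e^{-\kappa b_0}\le\frac12$. By (\ref{sep}) there is $\rho>0$ such that, for small $\eta$, at most one $j\le2b_0$ has $\dist(f^jJ_0,\Cr)\le\rho$. After waiting at most $b_0$ steps and relabelling time, we may therefore assume that
$$\delta_0\le L^{b_0}\eta,\qquad\dist(f^jJ_0,\Cr)>\rho\quad(j<b_0).$$
We may also assume $\delta_0>0$. Put $k=\lfloor\log(1/\delta_0)/(2M)\rfloor$, which is as large as we wish when $\eta$ is small. Then $e^{-3Mk}\le\delta_0\le e^{-2Mk}$. If $J_0$ is $k$-regular, the state is $k$-good.

Otherwise let $b<k$ be the first $k$-critical index. For $j<b_0$ and large $k$ we have $|f^jJ_0|\le L^{b_0}e^{-2Mk}\le\rho e^{-\Lambda k}$, so $b\ge b_0$. The interval $H=f^bJ_0$ has length at most $e^{-Mk}$. Hence $k'=\lfloor\log(1/|H|)/M\rfloor\ge k$. The index $0$ is $k'$-critical for $H$, so $f(H)$ is $k'$-regular by Lemma~\ref{sparse}. Therefore $J_{b+1}\subset f(H)$ is $k'$-regular. By Lemma~\ref{block}(c), with probability at least $\frac12$,
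$$\delta_{b+1}\ge\big(e^{-(|\sigma|+1)k'}e^{-2Mk'}\big)^{1+\alpha}\ge e^{-M'k'} .$$
The state at time $b+1$ is then $k'$-good, which proves the claim.

{\em Step 3.} Put $\delta_*=\min\{\eta,e^{-2Mk_*}\}$. By Steps 1 and 2, the set $\mathcal S\cup\{\delta\ge\delta_*\}$ is visited from every state with probability at least $\frac14$. By L\'evy's zero--one law it is almost surely visited infinitely often. This is the asserted alternative.

Finally, if $G$ is invertible, then preimages of Lebesgue null sets under $x\mapsto GF(x)$ are null. The diagonal is null, so the last statement follows from Fubini's theorem. \qed

Call the diagonal \emph{accessible} if $\Prob(\inf_t\delta_t<\eta)>0$ for every initial state and every $\eta>0$. This is clearly necessary for synchronization from every initial state.

\begin{corollary}\label{access}
Assume $\bf H_1$--$\bf H_3$, and let the diagonal be accessible. If $W<0$, then from every initial state, almost surely $\limsup t^{-1}\log\delta_t\le W$. If $W>0$ and the $G(t)$ are almost surely invertible, then from Lebesgue almost every $x(0)$, almost surely
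$$\liminf_{t\to\infty}\delta_t=0,\qquad\limsup_{t\to\infty}\delta_t\ge\delta_* .$$
\end{corollary}
{\em Proof.} The probability that $\delta_t<\eta$ for some $t$ is positive and lower semicontinuous on the compact state space. So it is bounded below, and $\{\delta<\eta\}$ is almost surely visited infinitely often. Thus $\liminf\delta_t=0$, and Theorem~\ref{main} applies. \qed

{\sc Remark 1.} Hypothesis $\bf H_3$ cannot simply be dropped. Take $f(s)=4s(1-s)$, for which $\mu=\log2$, and the static coupling with rows $(1,0)$ and $(1-\theta,\theta)$, where $\frac14<\theta<\frac12$. Then $W=\log2\theta<0$. But if $x^1(0)=0$ and $0<x^2(0)<1$, then $x^1(t)=0$ for all $t$, while $x^2(t)\to1-1/(4\theta)>0$. So (\ref{stable}) fails.

\section{Coupled map lattices with time-varying topologies}

\subsection{Graph processes with fluctuating weights}

Attach to each state $v$ of the chain a directed graph $\Gamma_v$ on $\{1,\dots,m\}$. Let $N_i(v)$ consist of $i$ and its in-neighbours in $\Gamma_v$. Let $\Delta_v$ be the set of stochastic matrices with $G_{ij}=0$ for $j\notin N_i(v)$. It is a product of simplices, one for each row.

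\medskip
{\em $\bf H_4$. The union of the graphs $\Gamma_v$ is strongly connected. Given $\xi_t=v$, the matrix $G(t)$ has a bounded density with respect to normalized Lebesgue measure on $\Delta_v$.}

\medskip
The individual graphs may be disconnected or empty. A standard example is $G_{ij}=A_{ij}/\sum_lA_{il}$, where $A_{ii}=1$ and the weights $A_{ij}$ of the edges present are independent and uniform on an arbitrarily short interval around $1$.

\begin{theorem}\label{weights}
Under $\bf H_2$ and $\bf H_4$, hypothesis $\bf H_3$ holds and the $G(t)$ are almost surely invertible. Consequently Theorem~\ref{main} applies to every map satisfying $\bf H_1$.
\end{theorem}
{\em Proof.} The vertices of $\Delta_v$ are matrices with entries $0$ and $1$. Under such a matrix each node keeps its value or copies that of an in-neighbour. We call them \emph{selections}.

Let $0<\beta<1$. An affine function $g$ on a simplex satisfies $\int|g|^{-\beta}\le C_\beta(\max|g|)^{-\beta}$. Indeed, either $|g|\ge\frac12\max|g|$ everywhere, or the gradient of $g$ is at least a constant times $\max|g|$. Now let $p$ be a function of $G(0),\dots,G(q-1)$ that is affine in each row separately. Choose selections that maximize $|p|$. Integrate out one row at a time, and each time bound the maximum from below by the value at the chosen vertex. This gives
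\begin{equation}\label{multi}
\Ex\big[|p|^{-\beta}\,\big|\,\xi\big]\le C_\beta^{\,q}\Big(\max_{\rm selections}|p|\Big)^{-\beta}.
\end{equation}
The identity is always a selection. Taking $p=\det G(0)$ proves invertibility. Taking $p=(G(0)u)^i-(G(0)u)^j$ with $u^i-u^j=1$ proves $\bf H_3$(i), even conditionally on $\xi$. By iteration and Jensen's inequality,
\begin{equation}\label{crude}
\Ex[\log\delta(P_qu)\,|\,\xi]\ge-Cq\qquad(\delta(u)=1),
\end{equation}
so $\sigma>-\infty$.

Let $R_q$ be the event that $[0,q)$ splits into $m$ consecutive periods, in each of which the chain visits every state. Then $\Prob(R_q^c)\le Ce^{-\kappa q}$. We claim that on $R_q$, for all nonzero row vectors $a$, all $z\in\mathbb R$ and all $u$ with $\delta(u)=1$,
\begin{equation}\label{anti}
\Ex\big[|aP_qu-z|^{-\beta}\,\big|\,\xi\big]\le C_\beta^{\,q}\big(\|a\|_\infty/4\big)^{-\beta}.
\end{equation}
Choose $i$ with $|a_i|=\|a\|_\infty$, then $l$ with $|u^l-u^i|\ge\frac12$, and a simple path from $l$ to $i$ in the union graph. Use selections to copy $u^l$ along this path, one edge per period, and let all other values be kept. Making or omitting the last copy changes only coordinate $i$ of $P_qu$, by $u^l-u^i$. So one of the two choices has $|aP_qu-z|\ge|a_i|/4$, and (\ref{multi}) gives (\ref{anti}).

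By (\ref{anti}), all entries of $P_q$ are almost surely positive on $R_q$. Hence $\Ex\log\frac12\diam(P_q)<0$ for large $q$, and $\sigma<0$ by subadditivity.

Next we check the assumption of Lemma~\ref{ld}. The upper bound follows from $\delta(P_qu)\le\diam(P_q)$. For the lower bound put $q'=\lfloor\sqrt q\rfloor$ and $P_q=QP_{q'}$. Let $a$ be the difference of two rows of $Q$ that realize $\diam(Q)$. Then
$$\delta(P_qu)\ge|aP_{q'}u|,\qquad\|a\|_\infty\ge\diam(Q)/m .$$
Given $\xi$, the matrices $Q$ and $P_{q'}$ are independent. Use (\ref{anti}) with Jensen's inequality on $R_{q'}$, and (\ref{crude}) on its complement. This yields
$$\Ex\log\delta(P_qu)\ge\Ex\log\diam(Q)-Cq'-Cq\,\Prob(R_{q'}^c)=\sigma q+o(q),$$
uniformly in $\xi_0$ and $u$. So Lemma~\ref{ld} applies.

Finally, fix small $\epsilon',\theta>0$ and $\beta$ close to $1$. Put $q=\lfloor\theta k\rfloor$ and $P_k=QP_q$. Let $E$ be the intersection of $R_q$ with the event (\ref{size}) for $\epsilon'$. Its complement has exponentially small probability. If $E$ holds and $z\in J(P_ku)$, then $|aP_qu-z|\le e^{(\sigma+\epsilon')k}$, where $a$ is now the first row of $Q$. Since $\|a\|_\infty\ge1/m$, Markov's inequality and (\ref{anti}) give
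$$\Prob\big(E\cap\{z\in J(P_ku)\}\big)\le C_\beta^{\,\theta k}\big(4m\,e^{(\sigma+\epsilon')k}\big)^\beta .$$
Given $\epsilon$, choose $\epsilon'$ and $\beta$, and then $\theta$, so that this is at most $e^{(\sigma+\epsilon)k}$ for large $k$. \qed

\subsection{Finite topology sets}

The weights need not fluctuate if the switching itself has enough entropy. Let the $G(t)$ be drawn independently, with positive probabilities, from a finite set $\mathcal Q$. Let $h=\lim n^{-1}H(P_n)$, where $H(P_n)$ is the Shannon entropy of the law of $P_n$. The matrices act by $a\mapsto aG$ on the space $V$ of row vectors with zero sum.

We call $\mathcal Q$ \emph{nondegenerate} if its matrices have no common stationary probability vector and the semigroup they generate acts strongly irreducibly and proximally on $\wedge^jV$ for $1\le j<m-1$. The second condition is empty for $m=2$. It holds whenever the semigroup is Zariski dense in $GL(V)$.

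\begin{theorem}\label{finite}
Let $\mathcal Q$ be a nondegenerate finite set of invertible stochastic matrices with algebraic entries and positive diagonals, whose graphs all have spanning trees. If $h\ge|\sigma|$, then $\bf H_3$ holds. Consequently Theorem~\ref{main} applies to every map satisfying $\bf H_1$.
\end{theorem}
{\em Proof.} We use the following case of a theorem of Rapaport \cite[Section 1.2.2]{Rap}, which extends work of Hochman \cite{Hoch}. Consider finitely many invertible affine contractions of $\mathbb R^d$, with algebraic coefficients and no common fixed point, applied independently with positive probabilities. Suppose that their linear parts act strongly irreducibly and proximally on $\wedge^j\mathbb R^d$ for $1\le j<d$. Suppose also that the random walk entropy is at least the modulus of the top Lyapunov exponent. Then every projection of the stationary measure onto a line has entropy dimension one.

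Products of $m-1$ matrices from $\mathcal Q$ are scrambling \cite[Section 2.2]{LAJ}. Hence $\sigma<0$, and for some $n$ all products of length $n$ contract $V$ in the Euclidean norm. These products act by $\pi\mapsto\pi P$ on the hyperplane $\sum_i\pi_i=1$. They inherit nondegeneracy, and they have entropy $nh$ and top exponent $n\sigma$. The stationary measure is the law of the common limit of the rows of $P_t$. So for every $u$ with $\delta(u)=1$, the consensus value $X_u=\lim_t(P_tu)^1$ has a law $\nu_u$ of entropy dimension one.

Invertibility gives $\sigma>-\infty$ and $\bf H_3$(i). By strong irreducibility, $q^{-1}\Ex\log\delta(P_qu)\to\sigma$ uniformly in $u$ \cite[Chapter III]{BL}. So Lemma~\ref{ld} gives (\ref{size}), and it remains to prove (\ref{cover}).

Fix a small $\epsilon>0$ and a large $q_0$. Normalize $u$ so that $J(u)=[0,1]$, and put $r_q=e^{(\sigma+\epsilon)q}$. Call a point $z'$ \emph{light} if $\nu_u([z'-4r_q,z'+4r_q])\le r_q^{1-\epsilon}$. The probability that $X_u$ is light tends to one as $q\to\infty$. Indeed, cut the line into cells of length $r_q$. As the entropy dimension is one, the cells of mass above $r_q^{1-\epsilon/2}$ have total mass $o(1)$. So do the lighter cells within a bounded number of cells from them.

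Call a word of $q$ matrices \emph{good} if $\delta(P_qu)\le r_q$ and $J(P_qu)$ contains a light point. Since $X_u\in J(P_qu)$, there is $q=q(u)\ge q_0$ for which
\begin{equation}\label{goodword}
\Prob({\rm good})\ge1-\epsilon,\qquad\Prob\big({\rm good},\ z\in J(P_qu')\big)\le r_q^{1-\epsilon}
\end{equation}
for all $z$ and all $u'$ with $\|u'-u\|_\infty\le r_q$. For the second bound, note that if the event is nonempty, there is a light point within $2r_q$ of $z$. Moreover $|X_u-z|\le2r_q$ on the event. By compactness, finitely many such neighbourhoods cover all normalized vectors. So each normalized vector can be assigned a length $q\in[q_0,q_1]$ and a set of good words for which (\ref{goodword}) holds.

Cut time into blocks at $0=n_0<n_1<\cdots$, where $n_{j+1}-n_j$ is the length assigned to the normalization of $P_{n_j}u$. By (\ref{goodword}), the process
$$Z_j=2^{-j}\,\mathbf 1\{z\in J(P_{n_j}u)\}\prod_{i<j,\ {\rm block}\ i\ {\rm good}}r_{n_{i+1}-n_i}^{-(1-\epsilon)}$$
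is a supermartingale with $Z_0\le1$. Stop it at the last $j$ with $n_j\le k$. This is a stopping time, and it is at most $k/q_0$. Let $E'$ be the event that the bad blocks completed by time $k$ have total length at most $2\epsilon k$. By (\ref{goodword}) and Azuma's inequality, $\Prob(E'^c)\le e^{-\kappa k}$. Since the intervals $J(P_tu)$ are nested,
$$\Prob\big(E'\cap\{z\in J(P_ku)\}\big)\le2^{k/q_0}\exp\big\{(1-\epsilon)(\sigma+\epsilon)\big((1-2\epsilon)k-q_1\big)\big\}.$$
As $\epsilon$ and $1/q_0$ are arbitrarily small, this proves (\ref{cover}). \qed

\subsection{Blinking networks}

Call a coupling process satisfying $\bf H_2$ and $\bf H_4$ \emph{blinking} if the chain has a cycle of states whose graphs have no edges, and each density in $\bf H_4$ is positive on some nonempty open set.

Call $f$ \emph{mixing} if there is a point $s_*$ such that, for each nondegenerate interval $U$, we have $s_*\in f^n(U)$ for all large $n$. Non-renormalizable Collet--Eckmann logistic maps are mixing, since they are topologically exact on their core \cite{MS}. They form a parameter set of positive measure \cite{BC,You}, which contains $\lambda=4$.

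\begin{theorem}\label{global}
Let $f$ be mixing and satisfy $\bf H_1$, and let the coupling be blinking. If $W<0$, then from every initial state the network almost surely synchronizes, with $\limsup t^{-1}\log\delta_t\le W$. If $W>0$, then from Lebesgue almost every $x(0)$, almost surely $\liminf\delta_t=0$ and $\limsup\delta_t\ge\delta_*>0$.
\end{theorem}
{\em Proof.} By Theorem~\ref{weights} and Corollary~\ref{access}, it suffices to prove accessibility. We condition on a finite admissible path of the chain, and show that the support of the law of $x(t)$ meets the diagonal. This support contains every point obtained by using matrices from the open sets on which the densities are positive.

A \emph{box with free set} $S$ is a product of nondegenerate intervals for $i\in S$ and single points for $i\notin S$. First follow a path through all states. Suppose that at every step $F(x(t))$ is constant on each $N_i$. Then equal coordinates stay equal, and every edge of the union graph eventually joins equal coordinates. So the diagonal is reached. Otherwise, at some step $F(x(t))$ is nonconstant on some $N_i$. Varying row $i$ then produces a box with free set $\{i\}$ in the support.

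Suppose that the support contains a box with free set $S\ne\emptyset$. We claim that one step later it contains a box with free set $S'=\{i:N_i\cap S\ne\emptyset\}\supset S$. Choose $x$ in the relative interior of the box so that $x^i\notin\Cr$ and $f(x^i)\ne f(x^j)$ whenever $i\in S$ and $j\ne i$. If $i\in S'$ and $N_i=\{i\}$, then the new coordinate $i$ is $f(x^i)$, which has nonzero derivative in $x^i$. For any other $i\in S'$, the vector $F(x)$ is nonconstant on $N_i$. Varying row $i$ then moves the new coordinate $i$ and no other. These variations have a triangular nonsingular Jacobian, and they leave the coordinates outside $S'$ fixed. This proves the claim.

After $m$ further passes through all states, every coordinate is free. Now lead the chain into the cycle of empty graphs and keep it there. The support then contains the images of a full box under $F^n$. For large $n$ these contain $(s_*,\dots,s_*)$. \qed

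\section{Illustrations}

\subsection{Failure and recovery of vertices}

In the blinking model of \cite[Section 5.1]{LAJ}, each vertex of a connected graph fails with probability $p\in(0,1)$, loses its edges, and recovers after a fixed time. Allow a vertex to fail again at the moment of recovery. Let the weights of the directed edges fluctuate independently and uniformly in $[1-\eta,1+\eta]$, with any $\eta\in(0,1)$. The remaining repair times form a finite irreducible chain, and the coupling is blinking in the sense of Section~4.3. So for every non-renormalizable Collet--Eckmann logistic map, Theorem~\ref{global} establishes the relation between the sign of $W$ and synchronization that was observed in the simulations. We do not know whether the particular parameter $3.9$ used there is Collet--Eckmann.

\subsection{An explicit threshold}

Let $m=2$ and $f(s)=4s(1-s)$, so that $\mu=\log2$. Independently at each step, let $G(t)$ be the identity with probability $1-p$. With probability $p\in(0,1)$ let it have rows $(U,1-U)$ and $(U',1-U')$, where $U$ and $U'$ are independent and uniform on $[0,1]$. Then $\sigma=p\,\Ex\log|U-U'|=-3p/2$, and the threshold is
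$$p_c=\tfrac23\log2\approx0.462 .$$
For $p>p_c$ every initial state synchronizes almost surely. For $p<p_c$ almost every initial state almost surely alternates forever between near synchrony and bursts of size at least $\delta_*/2$. Worst-case criteria give no information for any $p$, because arbitrarily long idle periods occur.

\subsection{A link with random direction}

Let $m=2$, let $\theta\in[\frac12,1)$ be rational, and choose between
$$\begin{bmatrix}1&0\\1-\theta&\theta\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}\theta&1-\theta\\0&1\end{bmatrix}$$
by a fair coin. Here $\sigma=\log\theta$, and the law of the consensus value is a Bernoulli convolution. No nonzero polynomial with coefficients in $\{-1,0,1\}$ vanishes at $\theta$. So distinct words of equal length give distinct products, and $h=\log2\ge|\sigma|$. By Theorem~\ref{finite}, for any map satisfying $\bf H_1$ the diagonal is stable in the sense of (\ref{stable}) when $\theta<e^{-\mu}$. When $\theta>e^{-\mu}$, almost every initial state almost surely fails to synchronize.

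\section{Conclusion}

When the consensus value of a random network is sufficiently spread out, the typical transverse Lyapunov exponent gives an exact threshold for the synchronization of chaotic interval maps. Below the threshold, synchronization is stable in probability on a full neighbourhood of the diagonal. Above it, asymptotic convergence to the diagonal has probability zero. For blinking networks both statements are global.

The results do not cover the critical case $W=0$. They do not cover static or doubly stochastic couplings, whose consensus value is deterministic. Nor do they cover finite topology sets of low entropy, or those that contain graphs without a spanning tree, unless the weights fluctuate. The proof relies on (\ref{hull}), and hence on the node dynamics being one-dimensional.

\section*{Appendix}

{\em Proof.} ({\bf Lemma \ref{dist}}) For (a), integrate the bound on $f''/f'$ in $\bf H_1$(i).

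For (b) and (c) it suffices to treat intervals shorter than a fixed small constant. Longer intervals can be cut into boundedly many such pieces, each with an image of length bounded below. Away from $\Cr$ the statements are clear, so let $H$ lie near a single $c\in\Cr$. Put $d=\sup_{s\in H}|s-c|\ge|H|/2$. Then $\sup_H|f'|\le Cd^{\alpha_c}$. On the quarter of $H$ farthest from $c$ we have $|s-c|\ge d/2$. Hence $|f(H)|$ is comparable to $|H|d^{\alpha_c}$, which gives (b).

Let $D=H\cap f^{-1}A$. On at least half of $D$,
$$|s-c|\ge\max\{|D|/4,\dist(H,c)\}\ge d|D|/(8|H|).$$
Since $f$ is at most two-to-one on $H$,
$$2|A|\ge\int_D|f'|\ge C^{-1}|D|\big(d|D|/|H|\big)^{\alpha_c}.$$
Dividing by $|f(H)|$ gives (c). \qed

{\em Proof.} ({\bf Lemma \ref{local}}) We may assume that $n$ is large. For $0\le j\le n$ let $A_j=\{s\in I:|(f^j)'(s)|>e^{(\mu+\gamma/2)n}\}$. This set is empty if $j\le\mu n/\log L$. For larger $j$ it is controlled by $\bf H_1$(iii). So there is $\beta>0$ with $|A_j|\le Ce^{-2\beta n}$ for all $j\le n$.

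Let $q$ be the first $j<n$ with $|f^jH|\ge e^{-\beta n}$, or $q=n$ if there is none. Call $j<q$ \emph{close} if $\dist(f^jH,\Cr)\le e^{-\beta n/2}$. By (\ref{sep}), close indices are at least $\beta n/(4B')$ apart. Their number is therefore bounded by some $N_1$ independent of $n$ and $H$. At every other $j<q$, the distortion of $f$ on $f^jH$ is at most $\exp(Ce^{-\beta n/2})$. The product of these distortions is at most $2$. Using Lemma~\ref{dist}(b) at the close indices, we get
$$|H|\,|(f^q)'(s)|\le C|f^qH|\le C\qquad(s\in H).$$

So the set in the lemma is contained in $H\cap f^{-q}(A_{n-q})$. It is empty if $q=n$. Otherwise $A_{n-q}$ has relative measure at most $Ce^{-\beta n}$ in $f^qH$. Pull it back one step at a time, using Lemma~\ref{dist}(c) at close indices and Lemma~\ref{dist}(a) at the others. Its relative measure in $H$ is at most $C\exp\{-\beta n(1+\alpha)^{-N_1}\}$. \qed

{\em Proof.} ({\bf Proposition \ref{logistic}}) Condition (i) is clear with $\Cr=\{\frac12\}$ and $L=4$. The Collet--Eckmann condition bounds $|(f^j)'(f(\frac12))|$ from below. Since $|f'|\le4$, it follows that $|f'(f^j(\frac12))|\ge C^{-1}4^{-j}$, which gives (ii).

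Large deviation estimates for these maps go back to Keller and Nowicki \cite{KN}. We derive the form (iii) from the induced map of Bruin, Luzzatto and van Strien \cite{BLS}, applied to the last renormalization of $f$. There is an interval $\Omega$ around $\frac12$, partitioned modulo a null set into intervals on which an integer $R$ is constant, with the following properties. The map $\hat f=f^R$ sends each of these intervals diffeomorphically onto $\Omega$. It is expanding, and all its iterates have uniformly bounded distortion on their branches. Finally, $|\{R>n\}|\le Ce^{-\kappa n}$.

Such a map has an ergodic invariant density that is bounded above and below. Let $\bar R$ and $\bar\phi$ be the means of $R$ and $\phi=\log|\hat f'|$ with respect to it. Then $\mu=\bar\phi/\bar R>0$ is the Lyapunov exponent in the statement. Note that $|\phi|\le CR$.

Let $\psi$ be $R$ or $\phi$, and let $S_j\psi$ denote its Birkhoff sums under $\hat f$. Let $X_i(s)$ be the supremum of $|S_q\psi-q\bar\psi|$ on the branch of $\hat f^q$ that contains $\hat f^{(i-1)q}(s)$. Given the branch of $\hat f^{(i-1)q}$ containing $s$, the point $\hat f^{(i-1)q}(s)$ has a uniformly bounded density. By the $L^1$ ergodic theorem and bounded distortion, the conditional mean of $X_i$ is $o(q)$. For fixed $q$ it also has a bounded conditional exponential moment. So (\ref{chernoff}) gives, for each $\gamma>0$,
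$$\big|\{s\in\Omega:|S_j\psi(s)-j\bar\psi|>\gamma j\}\big|\le Ce^{-\kappa j}.$$

Take $j_\pm=\lfloor(1\pm\gamma)n/\bar R\rfloor$. Outside a set of exponentially small measure, we have $S_{j_-}R\le n\le S_{j_+}R$, both sums are $n+O(\gamma n)$, and $S_{j_\pm}\phi=\mu n+O(\gamma n)$. Since $|f'|\le4$,
$$S_{j_+}\phi-(S_{j_+}R-n)\log4\le\log|(f^n)'|\le S_{j_-}\phi+(n-S_{j_-}R)\log4 .$$
This proves (iii) on $\Omega$.

All periodic orbits of $f$ are repelling. By Ma\~n\'e's theorem \cite[Chapter III]{MS}, the points of $I$ that avoid $\Omega$ for $\theta n$ steps form a set of exponentially small measure, for any fixed $\theta>0$. On the points that first enter $\Omega$ at a time $j\le\theta n$, the map $f^j$ is at most $2^j$-to-one, and $C^{-j}\le|(f^j)'|\le4^j$. For small $\theta$, these first steps change $\log|(f^n)'|$ by $O(\theta n)$. They also enlarge the exceptional set by a factor of at most $(2C)^{\theta n}$. This proves (iii) on $I$. \qed

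\end{document}
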